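\documentclass[11pt, letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

\begin{document}

\title{Integrally Closed Ideals as Multiplier Ideals: A Short Proof for Log Terminal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tucker's theorem that each integrally closed ideal on a log terminal surface is a multiplier ideal, by restricting to the curve cut out by one general element.
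\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\O_X,\m)$ be a normal local domain of dimension two, essentially of finite type over $\C$, and let $x$ be the closed point of $X=\Spec\O_X$. Multiplier ideals on $X$ are integrally closed, and Lazarsfeld, Lee and Smith \cite[Question 3.12]{LLS08} asked about the converse.

\begin{question*}
On a rational surface singularity, do all integrally closed ideals occur as multiplier ideals?
\end{question*}

\noindent
The regular case had been settled by Lipman and Watanabe \cite{LW03} and by Favre and Jonsson \cite{FJ05}. Tucker \cite{Tuc09} observed that the unit ideal is a counterexample unless $X$ is log terminal, and proved the following theorem, of which we give a simpler proof.

\begin{theorem}[Tucker]\label{main}
If $X$ is log terminal and $I\subseteq\O_X$ is a nonzero integrally closed ideal, then $I=\J(X,\a^\lambda)$ for some ideal $\a\subseteq\O_X$ and some $\lambda\in\Q_{>0}$.
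\end{theorem}

We do not assume that $I$ has finite colength or that the residue field is $\C$. The proof produces the formula
\[
\a=(g)+uI,\qquad \lambda=1+\tfrac1r,
\]
where $g$ is a general element of $I$, the integer $r$ is large and divisible, and $u$ vanishes to prescribed orders on the moving branches of the curve $g=0$.

\smallskip

The proof in \cite{Tuc09} attaches chains of generic blowups to a log resolution of $I$, and obtains $\a$ from a multiple of an ample perturbation of a divisor on the new surface. It then identifies the multiplier ideal by computing an antinef closure, using a numerical decomposition in a dual basis and a comparison of dual divisors along the chains. Here the formula for $\a$ replaces the ampleness argument, and one intersection number (Lemma~\ref{test}) replaces the antinef closures, the decomposition and the comparison. Both inclusions then come from a single inequality (Lemma~\ref{estimate}). Besides the basic properties of log resolutions, we need only Bertini's theorem on a curve and the negative definiteness of the exceptional curves. We use no vanishing theorem, and neither the rationality nor the $\Q$-factoriality of $X$.

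The idea of pairing an exponent slightly above $1$ with long chains of infinitely near points comes from \cite{LW03} and \cite{Tuc09}. Our orders $n_p$ are Tucker's chain lengths for $\epsilon=1/r$, and our valuations $v_p$ correspond to the ends of his chains. Testing integral dependence on curves is classical \cite{LT08}; for general elements on normal surfaces, see \cite{Bon03}. Splitting a divisor into positive and negative parts, as in Lemma~\ref{test}, is the usual device for proving negativity lemmas.

\smallskip

Section 2 recalls log discrepancies and proves two lemmas on the general curve, which hold on any normal surface. Section 3 defines $\a$ and $\lambda$ and proves Theorem~\ref{main}.

\section{Background}

Fix a nonzero integrally closed ideal $I$ and a log resolution $f:Y\to X$ of $I\m$. Write $I\O_Y=\O_Y(-F)$, so that $I=f_*\O_Y(-F)$. Let $S$ be the reduced divisor supported on $f^{-1}(x)\cup\Supp F$; it has simple normal crossings. The map $f$ is an isomorphism over $X\setminus\{x\}$, and all closed points of $Y$ lie over $x$. The intersection form on the exceptional curves, given by degrees over $k=\O_X/\m$, is negative definite \cite[Lemma 14.1]{Lip69}.

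\subsection{Divisorial Valuations}
A divisorial valuation is a valuation $v=\ord_E$, where $E$ is a prime divisor on a surface $Z$ obtained from $Y$ by a sequence $\sigma:Z\to Y$ of blowups of closed points. For a $\Q$-divisor $D$ on $Y$, put $v(D)=\ord_E(\sigma^*D)$. If $D$ is effective, then $v(D)>0$ exactly when the center $\sigma(E)$ of $v$ lies in $\Supp D$. The log discrepancy of $v$ over $Y$ is $A_Y(v)=1+\ord_E(K_{Z/Y})\geq1$.

We recall two standard facts. First, if $D$ is a reduced simple normal crossing divisor on $Y$, then
\begin{equation}\label{snc}
A_Y(v)\geq v(D)\quad\text{for all } v
\end{equation}
(see \cite[Corollary 2.31]{KM98}). Indeed, let $D_Z$ be the reduced union of $\sigma^{-1}(D)$ and the $\sigma$-exceptional curves. Since at most two branches pass through each point blown up, induction gives $K_{Z/Y}+D_Z\geq\sigma^*D$.

Second, given regular parameters $s,t$ at a closed point $p\in Y$ and an integer $n\geq1$, there is a divisorial valuation $v$ with center $p$ such that
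\begin{equation}\label{monomial}
v(s)=1,\qquad v(t)=n,\qquad A_Y(v)=n+1.
\end{equation}
It is given by the last exceptional curve of $n$ successive blowups over $p$ along the curve $t=0$. In the final chart, with coordinates $s$ and $t/s^n$, this exceptional curve is $s=0$ and $K_{Z/Y}$ is the divisor of $s^n$.

\subsection{The General Curve}
Let $g$ be a general $\C$-linear combination of generators of $I$, and write
\[
\divi_Y(g)=F+C.
\]
The generators span a base point free linear system on each exceptional curve $E$. By Bertini's theorem, applied over $k$ with coefficients in the infinite subfield $\C$, the effective divisor $C$ cuts out on $E$ a reduced finite set that avoids the other components of $S$.

Put $\Sigma=C\cap f^{-1}(x)$. This is the set of closed points of $C$, and it may be empty. At each $p\in\Sigma$, local equations $s$ of $S$ and $t$ of $C$ form regular parameters. Hence $C$ is regular, and $C+S$ is reduced with simple normal crossings.

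\begin{lemma}\label{orders}
There is an integer $n_0\geq1$ such that, for any integers $n_p\geq n_0$ $(p\in\Sigma)$, some $u\in\O_X$ satisfies $\ord_p(u|_C)=n_p$ for all $p\in\Sigma$.
\end{lemma}

\begin{proof}
The map $C\to X$ is proper with finite fibers, so $C=\Spec B$ for a finite $\O_X$-algebra $B$. It is a closed immersion over $X\setminus\{x\}$, so the image of $\O_X$ in $B$ contains $\m^\ell B$ for some $\ell$. Choose $n_0\geq\ord_p(\m^\ell B)$ for all $p$. By the Chinese remainder theorem, some element of $B$ has order exactly $n_p$ at every $p$. It lies in $\m^\ell B$, and so lifts to $\O_X$.
\end{proof}

\subsection{A Test for Membership}
To check that a function lies in $I$, we may replace the exceptional curves by one arbitrary divisorial valuation at each point of $\Sigma$.

\begin{lemma}\label{test}
For each $p\in\Sigma$, let $v_p$ be a divisorial valuation with center $p$. Suppose $0\neq\phi\in\O_X$ satisfies $v(\phi)\geq v(F)$ whenever $v$ is one of the $v_p$ or is the order along a non-exceptional prime divisor of $Y$. Then $\phi\in I$.
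\end{lemma}

\begin{proof}
Write $\divi_Y(\phi)-F=P-N$, where $P$ and $N$ are effective with no common component. By hypothesis $N$ is exceptional. Let $E$ be a component of $N$. For each $p\in C\cap E$ we have $v_p(P)\geq v_p(N)>0$, so $P$ passes through $p$. As $C|_E$ is reduced, it follows that $P\cdot E\geq C\cdot E$. The divisor $P-N-C=\divi_Y(\phi/g)$ is principal, so
\[
N\cdot E=(P-C)\cdot E\geq0.
\]
Thus $N^2\geq0$, and negative definiteness gives $N=0$. Therefore $\phi\in f_*\O_Y(-F)=I$.
\end{proof}

\section{Main Theorem}

\subsection{Multiplier Ideals and the Log Terminal Condition}
Let $K_f=K_Y-f^*K_X$ be the relative canonical divisor, an exceptional $\Q$-divisor on $Y$. From now on $X$ is log terminal, which means that all coefficients of $K_f$ exceed $-1$. Equivalently, $K_f+S$ has positive coefficient along every component of $S$. The log discrepancy of $v$ over $X$ is
\[
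A_X(v)=A_Y(v)+v(K_f).
\]

If $h:Z\to X$ is a log resolution of a nonzero ideal $\a$, with $\a\O_Z=\O_Z(-G)$, then by definition $\J(X,\a^\lambda)=h_*\O_Z(\lceil K_h-\lambda G\rceil)$. This ideal does not depend on $h$ (see \cite[Chapter 9]{Laz04}). Reading the definition one coefficient at a time, we get for $0\neq\phi\in\O_X$
\begin{equation}\label{criterion}
\phi\in\J(X,\a^\lambda)\iff v(\phi)>\lambda v(\a)-A_X(v)\ \text{ for all divisorial } v.
\end{equation}

\subsection{The Ideal $\a$ and the Exponent $\lambda$}
Since $X$ is log terminal, we can choose a positive integer $r$ such that
\[
M:=r(K_f+S)-F-S
\]
is integral and has coefficient at least $n_0$ along every component of $S$. For $p\in\Sigma$, let $n_p$ be the coefficient of $M$ along the exceptional curve through $p$. Take $u$ as in Lemma~\ref{orders}, and set
\[
\a=(g)+uI,\qquad\lambda=1+\tfrac1r.
\]
At $p\in\Sigma$ we have $(t,u)=(t,s^{n_p})$. Hence the ideals $\O_Y(-C)+u\O_Y$ and $\O_Y(-C)+\O_Y(-M)$ agree along $C$, and both are trivial away from $C$. Multiplying the first by $\O_Y(-F)$ gives $\a\O_Y$. So for every divisorial $v$,
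\begin{equation}\label{value}
v(\a)=v(F)+\min\{v(C),v(M)\}.
\end{equation}
Finally, for $p\in\Sigma$, let $v_p$ be the valuation \eqref{monomial} with $n=n_p$. It satisfies
\begin{equation}\label{vp}
v_p(S)=1,\qquad v_p(C)=v_p(M)=n_p,\qquad A_Y(v_p)=v_p(C+S).
\end{equation}

\subsection{Completing the Proof}

\begin{lemma}\label{estimate}
Every divisorial valuation $v$ satisfies
\[
\lambda v(\a)-A_X(v)\leq v(F)-\tfrac1r\,v(S),
\]
and equality holds for each $v_p$.
\end{lemma}

\begin{proof}
Using \eqref{value}, then the definition of $M$, then \eqref{snc} for $C+S$, we find
\begin{align*}
v(\a)+\tfrac1r\,v(\a)&\leq v(F+C)+\tfrac1r\,v(F+M)\\
&=v(F)+v(C+S)+v(K_f)-\tfrac1r\,v(S)\\
&\leq v(F)+A_X(v)-\tfrac1r\,v(S).
\end{align*}
By \eqref{vp}, both inequalities are equalities when $v=v_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0\neq\phi\in I$, so that $v(\phi)\geq v(F)$ for all $v$. If $v(S)>0$, the inequality in \eqref{criterion} follows from Lemma~\ref{estimate}. If $v(S)=0$, then $v$ vanishes on $F$, $M$ and $K_f$, so the inequality holds because $v(\a)=0$ and $A_X(v)\geq1$. Hence $I\subseteq\J(X,\a^\lambda)$.

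Conversely, let $0\neq\phi\in\J(X,\a^\lambda)$. For $v=v_p$, the criterion \eqref{criterion} and the equality in Lemma~\ref{estimate} give $v(\phi)>v(F)-\frac1r$. If $v$ is the order along a non-exceptional prime divisor, then $A_X(v)=1$, so $v(\phi)>\lambda v(\a)-1\geq v(F)-1$. In both cases $v(\phi)\geq v(F)$, as these numbers are integers. By Lemma~\ref{test}, $\phi\in I$.
\end{proof}

\begin{thebibliography}{LLS08}

\bibitem[Bon03]{Bon03}
R.~Bondil, \emph{General elements of an $m$-primary ideal on a normal surface singularity}, arXiv:math/0304040.

\bibitem[FJ05]{FJ05}
C.~Favre and M.~Jonsson, \emph{Valuations and multiplier ideals}, J. Amer. Math. Soc. \textbf{18} (2005), 655--684.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer-Verlag, 2004.

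\bibitem[Lip69]{Lip69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LLS08]{LLS08}
R.~Lazarsfeld, K.~Lee, and K.~E. Smith, \emph{Syzygies of multiplier ideals on singular varieties}, Michigan Math. J. \textbf{57} (2008), 511--521; arXiv:0804.4188.

\bibitem[LT08]{LT08}
M.~Lejeune-Jalabert and B.~Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, with an appendix by J.-J. Risler, Ann. Fac. Sci. Toulouse Math. \textbf{17} (2008), 781--859; arXiv:0803.2369.

\bibitem[LW03]{LW03}
J.~Lipman and K.-i. Watanabe, \emph{Integrally closed ideals in two-dimensional regular local rings are multiplier ideals}, Math. Res. Lett. \textbf{10} (2003), 423--434; arXiv:math/0212002.

\bibitem[Tuc09]{Tuc09}
K.~Tucker, \emph{Integrally closed ideals on log terminal surfaces are multiplier ideals}, Math. Res. Lett. \textbf{16} (2009), 903--908; arXiv:0809.3043.

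\end{thebibliography}

\end{document}
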